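\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ho}{\mathit{Ho}\mathcal{D}}
\newcommand{\cyl}{\mathit{cyl}}
\newcommand{\Cyl}{\mathit{Cyl}}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newenvironment{num}{\par\medskip\refstepcounter{thm}\noindent
{\bf(\thethm)}}{\par\medskip}

\title{Fractions and triangles in simplicial descent categories:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Cofiber sequences of spaces and distinguished triangles of complexes both come
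from the mapping cone. In each case the cone is the realization of a simplicial
object that is built from coproducts alone. In her thesis \cite{R1},
B.~Rodr\'iguez Gonz\'alez axiomatized this situation. A \emph{simplicial descent
category} is a category $\D$ with a class $\E$ of equivalences and a realization,
or ``simple'', functor $\s:\Delta^\circ\D\to\D$. Her main theorem describes the
morphisms of $\Ho=\D[\E^{-1}]$ and shows that cones give $\Ho$ an unstable
triangulated structure. We give a short proof of this theorem, starting from the
axioms and quoting no result of homotopical algebra.

\subsection*{Background}

The axioms descend from the cubical ones of Guill\'en and Navarro Aznar
\cite{GN}. We know of three earlier proofs, all by Rodr\'iguez Gonz\'alez.

The first runs through Chapters 1--4 of \cite{R1}. It constructs a category of
zig-zags and checks that composition and addition are well defined, that
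composition is associative, and that the universal property holds. The octahedron
and rotation axioms rest on an interchange isomorphism for iterated cones, which
is followed through several compatibility diagrams, and on explicit simplicial
maps.

The second \cite{R2} assumes in addition that the normalization map $\lambda$
splits naturally. It introduces an inductively defined family of cylinders,
proves a calculus of fractions modulo the resulting homotopy relation, and again
uses the interchange isomorphism together with its compatibilities.

The third \cite{R3} passes to $\Delta^\circ\D$. Following Voevodsky \cite{Vo},
this is made into a category of cofibrant objects. Then $\s$ is shown to induce
an equivalence of localizations, and in the pointed case the axioms for triangles
are imported from the theory of Brown \cite{Br}.

The papers \cite{R2,R3} vary the axioms and contain further results, such as the
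additivity of $\Ho$ in the stable case. Here we keep to the axioms and the
statements of \cite{R1}.

\subsection*{Main results}

For every simplicial descent category $\D$ we prove the following
\cite[3.1.5, 3.3.2 and 4.1.10--4.1.19]{R1}.

\medskip
\textbf{a)} With $\R X=\s(X\times\Delta)$, the morphisms $X\to Y$ of $\Ho$ are
the zig-zags $X\leftarrow\R X\to T\xleftarrow{\sim}\R Y\to Y$ modulo hammocks, and
they are composed by means of the cylinder (Theorem~\ref{fractions}).

\textbf{b)} The triangles defined by cones satisfy TR1, TR3 and the octahedron
axiom TR4. For this $\D$ need not be additive, or even pointed.

\textbf{c)} If $\D$ and $\s$ are additive, then $\Ho$ is an additive suspended
category, functorially in $\D$. It is triangulated if the shift is invertible
(Theorem~\ref{main}).
\medskip

Three arguments replace the computations, and also the use of cofibrations.

First, we do not construct a category of zig-zags. We check that the zig-zags
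with a fixed target form a presheaf that inverts $\E$, and apply Yoneda's
argument. This idea is not new. It is the $\pi_0$ version of the homotopy calculus
of fractions of Dwyer and Kan \cite{DK} (see also \cite{AC}), and related
presheaf arguments occur in \cite[\S7.2]{C} and \cite[\S2.10]{CJMR}.

Second, the interchange isomorphism serves only to recognize equivalences, so we
never need to know which map it is. The one equation in the octahedron axiom that
does not follow from functoriality says that a certain natural endomorphism of the
cone functor is the identity. Naturality itself forces this.

Third, rotation needs no further simplicial construction. The rotated triangle of
$u:X\to Y$, with its sign, is the octahedron triangle of a factorization
$X\to X\oplus Y\to Y$ of $u$.

The proof does not use the symmetry axiom, and it uses the acyclicity axiom only
for constant simplicial objects.

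\subsection*{Contents}

\textsc{Section 1} fixes notation. \textsc{Section 2} derives from the axioms
the properties of the cylinder that we need. \textsc{Section 3} describes $\Ho$,
and \textsc{Section 4} treats the triangles. The definitions are those of
\cite{R1}. So are the first diagram in the proof of \ref{ends}, the idea of gluing
hammocks with a cylinder, the comparison map $\tau$ of \ref{pasting}, and the
routine reductions in Section 4.

\section{Preliminaries}

\begin{num}\label{loc}
Let $\D$ be a category with finite coproducts, initial object $0$ and final
object $\ast$. We write $t_X:X\to\ast$ for the unique map, and $1$ for
identities. Let $\E$ be a \emph{saturated} class of morphisms: a morphism of
$\D$ lies in $\E$ exactly when it becomes invertible in $\Ho=\D[\E^{-1}]$. Its
elements are called \emph{equivalences}, and they have the 2 out of 3 property.
Localizations and sets are taken in a large enough universe, and the localization
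functor is omitted from the notation.

Each morphism of $\Ho$ is a composite of morphisms of $\D$ and inverses of
equivalences. Hence a transformation between functors on $\Ho$ is natural as soon
as it is natural on $\D$. Applied to the maps $t_X$, this gives
$\varphi=t_\ast\varphi=t_X$ for every $\varphi:X\to\ast$ in $\Ho$. So $\ast$ is
final in $\Ho$, and dually $0$ is initial.

An object $X$ is \emph{acyclic} if $t_X\in\E$, that is, if $X$ is final in $\Ho$.
Thus acyclicity is invariant under isomorphism in $\Ho$, and every map between
acyclic objects is an equivalence.
\end{num}

\begin{num}\label{Cyl}
A \emph{span} is a diagram $S=(Z\xleftarrow{g}X\xrightarrow{f}Y)$ in $\D$. We view
it as a contravariant functor on the nonempty subsets of $\{0,1\}$, with
$S\{0\}=Z$, $S\{0,1\}=X$ and $S\{1\}=Y$. Its \emph{simplicial cylinder} is
\[
\Cyl(S)_n=\coprod_{\sigma:[n]\to[1]}S(\im\sigma),
\]
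where $\sigma$ runs over the monotone maps. A monotone $\theta:[m]\to[n]$ sends
the summand $\sigma$ to the summand $\sigma\theta$, by the map attached to
$\im\sigma\theta\subseteq\im\sigma$.

Write $X\times\Delta$ for the constant simplicial object on $X$. The two constant
maps $\sigma$ give morphisms $Z\times\Delta\to\Cyl(S)\leftarrow Y\times\Delta$.
When $Z=\ast$, the object $\Cyl(S)$ is the simplicial cone of $f\times\Delta$.
\end{num}

\section{Cylinders in simplicial descent categories}

\subsection{The axioms}

\begin{defi}\label{axioms}
A simplicial descent category \cite[2.1.6]{R1} consists of $(\D,\E)$ as in
(\ref{loc}), with $\E\sqcup\E\subseteq\E$, and a functor
$\s:\Delta^\circ\D\to\D$, subject to a list of axioms. These include the
following, which are all that we use.
\begin{description}
\item[Additivity.] The canonical map $\s A\sqcup\s B\to\s(A\sqcup B)$ is in $\E$.
\item[Factorization.] For a bisimplicial object $B$ there is a natural
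equivalence
$\mu_B:\s(n\mapsto B_{n,n})\to\s(n\mapsto\s(m\mapsto B_{n,m}))$.
\item[Normalization.] Put $\R X=\s(X\times\Delta)$, and let
$\mu_X:\R X\to\R^2X$ be the value of $\mu$ at the constant bisimplicial object on
$X$. There is a natural equivalence $\lambda_X:\R X\to X$, and
\begin{equation}\label{compat}
\lambda_{\R X}\circ\mu_X=1=\R\lambda_X\circ\mu_X .
\end{equation}
\item[Exactness.] $\s$ takes degreewise equivalences to equivalences.
\item[Acyclicity, for constant objects.] A morphism $f:X\to Y$ of $\D$ is in $\E$
if and only if $\s\,\Cyl(\ast\leftarrow X\xrightarrow{f}Y)$ is acyclic.
\end{description}
The descent category is called \emph{additive} if $\D$ is an additive category
and $\s$ is an additive functor.
\end{defi}

From now on $\D$ satisfies these axioms.

\subsection{The cylinder and cone functors}

\begin{num}\label{formal}
For $S=(Z\xleftarrow{g}X\xrightarrow{f}Y)$ put
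\[
\cyl(S)=\s\,\Cyl(S),\qquad c(f)=\cyl(\ast\leftarrow X\xrightarrow{f}Y),\qquad
X[1]=c(t_X).
\]
Applying $\s$ to the two ends of $\Cyl(S)$ gives maps
$\R Z\xrightarrow{\,i\,}\cyl(S)\xleftarrow{\,j\,}\R Y$, natural in $S$. Three
properties are immediate.
\begin{itemize}
\item[(a)] A componentwise equivalence of spans induces an equivalence on $\cyl$,
by exactness and $\E\sqcup\E\subseteq\E$. In particular, an acyclic end of a span
may be replaced by $\ast$.
\item[(b)] If $X=Y=0$ then $i$ is an isomorphism of $\D$, and if $X=Z=0$ then $j$
is. We treat these as identifications.
\item[(c)] A \emph{cocone} $(z,y)$, that is, maps $z:Z\to T$ and $y:Y\to T$ with
$zg=yf$, induces $\rho:\cyl(S)\to T$ with $\rho i=z\lambda_Z$ and
$\rho j=y\lambda_Y$. To obtain it, apply $\s$ to the induced map
$\Cyl(S)\to T\times\Delta$ and compose with $\lambda_T$.
\end{itemize}
\end{num}

\subsection{Factorization and acyclicity for the cylinder}

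A \emph{double span} $M$ is a commutative $3\times3$ diagram in $\D$ whose arrows
point away from the middle row and away from the middle column. The cylinders of
its three rows form a span, whose cylinder we call $\mathrm{Row}(M)$. Starting
with the columns we get $\mathrm{Col}(M)$.

\begin{prop}\label{fubini}
The objects $\mathrm{Row}(M)$ and $\mathrm{Col}(M)$ are isomorphic in $\Ho$,
naturally in $M$.
\end{prop}

\begin{proof}
Let $B_{n,m}=\coprod_{\sigma:[n]\to[1]}\coprod_{\sigma':[m]\to[1]}
M(\im\sigma,\im\sigma')$, where the first variable selects the row. Additivity
and exactness give a natural equivalence
\[
\mathrm{Row}(M)=\s\Big(n\mapsto\coprod_\sigma\s\big(m\mapsto
\coprod_{\sigma'}M(\im\sigma,\im\sigma')\big)\Big)\longrightarrow
\s\big(n\mapsto\s(m\mapsto B_{n,m})\big).
\]
By factorization, the target is naturally equivalent to $\s(n\mapsto B_{n,n})$.
Transposing $M$ only permutes the summands of this diagonal.
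\end{proof}

\begin{prop}\label{ends}
Let $S=(Z\xleftarrow{g}X\xrightarrow{f}Y)$.
\begin{itemize}
\item[(i)] If $f\in\E$, then $i:\R Z\to\cyl(S)$ is in $\E$.
\item[(ii)] If $X$ is acyclic, then $j:\R Y\to c(f)$ is in $\E$.
\end{itemize}
\end{prop}

\begin{proof}
Consider the two double spans
\[
\xymatrix@=14pt{
\ast&0\ar[l]\ar[r]&0 && 0&0\ar[l]\ar[r]&\ast\\
Z\ar[u]\ar@{=}[d]&0\ar[l]\ar[r]\ar[u]\ar[d]&0\ar[u]\ar[d] &&
0\ar[u]\ar[d]&0\ar[l]\ar[r]\ar[u]\ar[d]&Y\ar[u]\ar@{=}[d]\\
Z&X\ar[l]\ar[r]&Y && \ast&X\ar[l]\ar[r]&Y.}
\]
For them, Proposition~\ref{fubini} reads
\begin{align*}
\cyl(\R\ast\leftarrow\R Z\xrightarrow{i}\cyl(S))&\cong
\cyl(c(1_Z)\leftarrow\R X\xrightarrow{\R f}\R Y),\\
\cyl(\R\ast\leftarrow\R Y\xrightarrow{j}c(f))&\cong
\cyl(\R\ast\leftarrow\R X\to c(1_Y)).
\end{align*}
The object $\R\ast$ and the cones of identities are acyclic. So
(\ref{formal})(a) gives $c(i)\cong c(f)$ and $c(j)\cong c(t_X)$ in $\Ho$. Both
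claims now follow from the acyclicity axiom.
\end{proof}

\begin{cor}\label{square}
For every span, $i\circ\R g=j\circ\R f$ in $\Ho$. In particular, if $f,g\in\E$
then $i,j\in\E$.
\end{cor}

\begin{proof}
The map $(g,1,f):(X=X=X)\to S$ reduces the equation to the case $f=g=1$. There
the cocone $(1,1)$ gives $\rho i=\lambda_X=\rho j$. Since $i\in\E$, also
$\rho\in\E$, and so $i=j$ in $\Ho$.
\end{proof}

\section{The homotopy category}

\subsection{Morphisms of $\Ho$}

For $a:\R X\to T$ put $a^\sharp=\R a\circ\mu_X:\R X\to\R T$. By \eqref{compat} we
have $\lambda_Ta^\sharp=a$. Hence $a^\sharp\in\E$ if and only if $a\in\E$.

\begin{defi}
A \emph{roof} from $X$ to $Y$ with vertex $T$ is a diagram
$(a,w)=(\R X\xrightarrow{a}T\xleftarrow{w}\R Y)$ with $w\in\E$. Its \emph{value}
is the morphism
\[
[a,w]=\lambda_Y\,w^{-1}a\,\lambda_X^{-1}:X\longrightarrow Y\quad\text{of }\Ho .
\]
A \emph{move} $(a,w)\to(ka,kw)$ is given by an equivalence $k:T\to T'$. We write
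$\sim$ for the equivalence relation generated by moves. A \emph{hammock} between
roofs $(a,w)$ and $(a',w')$ is a commutative diagram in $\D$
\[
\xymatrix@R=15pt{
&\R^2X\ar@{=}[dl]\ar[r]^{\R a}\ar[d]&\R T\ar[d]&
\R^2Y\ar[l]_{\R w}\ar[d]\ar@{=}[dr]\\
\R^2X&A\ar[l]_-{r}\ar[r]^h&U&B\ar[l]_v\ar[r]^-{q}&\R^2Y\\
&\R^2X\ar@{=}[ul]\ar[r]_{\R a'}\ar[u]&\R T'\ar[u]&
\R^2Y\ar[l]^{\R w'}\ar[u]\ar@{=}[ur]}
\]
in which every arrow other than $\R a$, $h$ and $\R a'$ is required to be in $\E$.
\end{defi}

Fix $Y$, and let $H(X)$ be the set of roofs from $X$ to $Y$ modulo $\sim$. This is
a presheaf on $\D$, with $u^*(a,w)=(a\circ\R u,w)$.

\begin{lem}\label{inverts}
If $u:X\to X'$ is in $\E$, then $u^*:H(X')\to H(X)$ is bijective.
\end{lem}

\begin{proof}
Given a roof $(a,w)$ from $X$ to $Y$, define a roof from $X'$ to $Y$ by
\[
u_*(a,w)=(j\mu_{X'},\,iw^\sharp),\quad\text{with vertex }
\cyl(T\xleftarrow{a}\R X\xrightarrow{\R u}\R X').
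\]
Here $i\in\E$ by \ref{ends}(i). A move $k$ induces the move $\cyl(k,1,1)$, so
$u_*$ is defined on $H(X)$.

If $a=a'\circ\R u$, the cocone $(1_T,a')$ gives a map $\rho$ with
$\rho i=\lambda_T$. Thus $\rho\in\E$, $\rho j\mu_{X'}=a'$ and
$\rho iw^\sharp=w$. This proves $u_*u^*=1$. Taking $u=1_X$, we see that $(1_X)_*$
is the identity of $H(X)$. Finally, by the naturality of $\mu$, the equivalence
$\cyl(1,1,\R u)$ is a move from $(1_X)_*(a,w)$ to $u^*u_*(a,w)$. So $u^*u_*=1$.
\end{proof}

\begin{thm}\label{fractions}
Let $X$, $Y$, $Z$ be objects of $\D$.
\begin{itemize}
\item[(i)] Every morphism $X\to Y$ of $\Ho$ is the value of a roof. A morphism
$f$ of $\D$ is the value of $(\R f,1)$.
\item[(ii)] Two roofs have the same value if and only if they are related by
$\sim$, and if and only if there is a hammock between them.
\item[(iii)] For roofs $(a,w)$ from $X$ to $Y$ and $(b,v)$ from $Y$ to $Z$, with
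vertices $T$ and $U$, we have $[b,v]\,[a,w]=[ja^\sharp,iv^\sharp]$. The last roof
has vertex $\cyl(U\xleftarrow{b}\R Y\xrightarrow{w}T)$.
\end{itemize}
Consequently, roofs modulo hammocks, with the composition \textup{(iii)}, form a
category, and this category is the localization of $\D$ at $\E$.
\end{thm}

\begin{proof}
By Lemma~\ref{inverts}, $H$ is a presheaf on $\Ho$. Moves preserve values, and the
value map $H\to\mathrm{Hom}_{\Ho}(-,Y)$ is natural on $\D$, hence on $\Ho$. The
element $e=(1,1)\in H(Y)$ has value $1_Y$. So every $\varphi:X\to Y$ is the value
of $\varphi^*e$. Together with the naturality of $\lambda$, this proves (i).
Part (iii) follows from \ref{ends}(i) and \ref{square}, which give
$i^{-1}j=\R b\,(\R w)^{-1}=\lambda_U^{-1}bw^{-1}\lambda_T$.

\emph{The value determines the class.} By \eqref{compat}, the map
$H(\R X)\to H(X)$, $(b,w)\mapsto(b\mu_X,w)$, is left inverse to the bijection
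$\lambda_X^*$. So it equals $(\lambda_X^{-1})^*$. Given a roof $(a,w)$ with vertex
$T$, let $x=(\lambda_T,w)\in H(T)$. Then
\[
(a\lambda_X^{-1})^*x=(\lambda_Ta^\sharp,w)=(a,w),\qquad
(w\lambda_Y^{-1})^*x=(w,w)=e .
\]
Therefore $(a,w)=[a,w]^*e$ in $H(X)$, and roofs with the same value are related by
$\sim$.

\emph{Hammocks.} In a hammock, both $(\R w)^{-1}\R a$ and $(\R w')^{-1}\R a'$ are
equal to $qv^{-1}hr^{-1}$. So the two roofs have the same value.

Conversely, every roof $F$ is joined to itself by a hammock. Suppose that a
hammock joins $F$ to $G$. Write it as $\R F\xrightarrow{\phi}L\leftarrow\R G$, with
$L=(A\to U\leftarrow B)$, together with the retractions $r$ and $q$. It suffices to
join $F$ to each roof $G'$ that differs from $G$ by one move. For a move
$G'\to G$, compose with $\R G'\to\R G$. For a move $G\to G'$, form
$L'=\cyl(L\leftarrow\R G\to\R G')$ componentwise. By \ref{square}, the maps
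\[
\R F\xrightarrow{\ i\phi^\sharp\ }L'\xleftarrow{\ j\mu\ }\R G'
\]
are componentwise equivalences. Hence the backward arrow of $L'$ is in $\E$. The
first object of $L'$ is $\cyl(A\leftarrow\R^2X=\R^2X)$. On it the cocone $(r,1)$
induces the required retraction $\rho$, because $\rho i\phi^\sharp=r\phi=1$ and
$\rho j\mu=\lambda\mu=1$. On the last object use $(q,1)$ in the same way. Both
retractions are in $\E$ by 2 out of 3.
\end{proof}

\subsection{The additive case}

The next statement needs no description of the morphisms. Its proof is the
standard descent of an adjunction to a localization.

\begin{prop}\label{additive}
If $\D$ is additive, so are $\Ho$ and the functor $\D\to\Ho$. An additive functor
between additive descent categories that preserves equivalences induces an
additive functor of homotopy categories.
\end{prop}

\begin{proof}
Since $\oplus$ preserves equivalences, localizing one variable at a time gives a
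functor $\oplus:\Ho\times\Ho\to\Ho$. On $\D$, the functor $\oplus$ is both left
and right adjoint to the diagonal. The units and counits remain natural on $\Ho$
by (\ref{loc}), and they still satisfy the triangle identities. Also $0$ is a zero
object of $\Ho$. So $\Ho$ has finite biproducts, and $\D\to\Ho$ preserves them.

Biproducts define a bilinear addition of morphisms, which is respected by every
functor that preserves biproducts. The image of $-1_X$ is a negative of the
identity of $X$, so every morphism has a negative. All the claims follow.
\end{proof}

\section{The triangulated structure}

\begin{defi}
By (\ref{formal})(a), the \emph{shift} $X\mapsto X[1]$ induces an endofunctor of
$\Ho$. For morphisms $f,g$ of $\D$, a \emph{square} $(x,y):f\to g$ is a pair of
morphisms with $yf=gx$ in $\D$. It induces $c(x,y):c(f)\to c(g)$. The
\emph{standard triangle} of $f:X\to Y$ is
\[
\T(f):\quad X\xrightarrow{f}Y\xrightarrow{\iota_f}c(f)\xrightarrow{p_f}X[1],
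\qquad\iota_f=j\lambda_Y^{-1},\quad p_f=c(1_X,t_Y).
\]
A triangle of $\Ho$ is \emph{distinguished} if it is isomorphic to a standard one.
\end{defi}

\begin{num}\label{functorial}
A square $(x,y):f\to g$ induces the morphism of triangles
$(x,y,c(x,y)):\T(f)\to\T(g)$. This is an isomorphism if $x,y\in\E$.
\end{num}

\begin{prop}[TR1]\label{TR1}
Distinguished triangles are closed under isomorphism, and every morphism of $\Ho$
is the first arrow of one. The triangle
$X\xrightarrow{1}X\to\ast\xrightarrow{i\lambda_\ast^{-1}}X[1]$ is distinguished.
\end{prop}

\begin{proof}
The first claim holds by definition. The second holds because $[a,w]$ is
isomorphic to $a$ as an arrow of $\Ho$. Finally $c(1_X)$ is acyclic and
$p_{1_X}i=i$. So $(1,1,i\lambda_\ast^{-1})$ is an isomorphism from the last
triangle to $\T(1_X)$.
\end{proof}

\begin{prop}[TR3]\label{TR3}
Let two distinguished triangles have first arrows $f:X\to Y$ and $g:X'\to Y'$. If
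$\alpha:X\to X'$ and $\beta:Y\to Y'$ satisfy $\beta f=g\alpha$ in $\Ho$, then
$(\alpha,\beta)$ extends to a morphism of triangles. If $\alpha$ and $\beta$ are
invertible, it extends to an isomorphism.
\end{prop}

\begin{proof}
We may suppose that the triangles are $\T(f)$ and $\T(g)$. Write $\alpha=[a,u]$,
with vertex $U$, and $\beta=[b,w]$. Consider the equivalence
\[
k=\cyl(1,1,u):\cyl(\R Y'\xleftarrow{\R g}\R X'=\R X')\longrightarrow
\cyl(\R Y'\xleftarrow{\R g}\R X'\xrightarrow{u}U).
\]
Let $i_0,j_0$ be the end maps of its source, and $i,j$ those of its target. On the
source, the cocone $(1,\R g)$ induces a map $\rho$ to $\R Y'$. It is in $\E$,
because $\rho i_0=\lambda_{\R Y'}$ and $i_0\in\E$.

By Theorem~\ref{fractions}, the equation $\beta f=g\alpha$ means that
$(b\circ\R f,w)\sim(ja^\sharp,i\mu_{Y'})$. Each move is a square of equivalences
between the first legs of two roofs, and it is the identity on $\R X$. So we get
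an isomorphism $\T(b\circ\R f)\cong\T(ja^\sharp)$ whose first two components are
$1$ and $i\mu_{Y'}w^{-1}$. Insert it between the morphisms of triangles defined by
the two chains of squares
\begin{gather*}
f\xleftarrow{(\lambda,\lambda)}\R f\xrightarrow{(1,b)}b\circ\R f,\\
ja^\sharp\xrightarrow{(a^\sharp,1)}j\xleftarrow{(\R u,k)}j_0
\xrightarrow{(\lambda,\rho)}\R g\xrightarrow{(\lambda,\lambda)}g ,
\end{gather*}
whose backward squares consist of equivalences. The resulting morphism
$\T(f)\to\T(g)$ has as first two components
\[
\lambda_{X'}\lambda_{\R X'}(\R u)^{-1}a^\sharp\lambda_X^{-1}=\alpha,\qquad
\lambda_{Y'}\,(\rho k^{-1}i\mu_{Y'})\,w^{-1}b\lambda_Y^{-1}=\beta ,
\]
since $\rho k^{-1}i\mu_{Y'}=\rho i_0\mu_{Y'}=1$. If $\alpha$ and $\beta$ are
invertible, then $a^\sharp,b\in\E$ by saturation, and every step is an
isomorphism.
\end{proof}

The next proposition is the central step.

\begin{prop}\label{pasting}
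For $X\xrightarrow{u}Y\xrightarrow{v}Z$ in $\D$, put $\alpha=c(1_X,v)$ and
$\beta=c(u,1_Z)$. Then the triangle
\[
c(u)\xrightarrow{\alpha}c(vu)\xrightarrow{\beta}c(v)
\xrightarrow{\iota_u[1]\,p_v}c(u)[1]
\]
is distinguished.
\end{prop}

\begin{proof}
The squares
\begin{equation}\label{tau}
v\xleftarrow{(\lambda,\lambda)}\R v\xrightarrow{(j,j)}\alpha
\end{equation}
give a morphism of triangles $(\iota_u,\iota_{vu},\tau):\T(v)\to\T(\alpha)$,
natural in the pair $(u,v)$. Thus $\tau:c(v)\to c(\alpha)$ satisfies
\begin{equation}\label{taueq}
\tau\iota_v=\iota_\alpha\iota_{vu},\qquad p_\alpha\tau=\iota_u[1]\,p_v .
\end{equation}
We show that $\tau$ is invertible and that $\tau\beta=\iota_\alpha$. Then
$(1,1,\tau)$ is an isomorphism from our triangle to $\T(\alpha)$.

\medskip\noindent\emph{Step 1: $\tau$ is invertible.} Consider the evident map of
double spans
\[
\vcenter{\xymatrix@=14pt{
\ast&\ast\ar[l]\ar[r]&\ast\\
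0\ar[u]\ar[d]&0\ar[l]\ar[r]\ar[u]\ar[d]&Y\ar[u]\ar[d]^v\\
0&0\ar[l]\ar[r]&Z}}
\qquad\longrightarrow\qquad
\vcenter{\xymatrix@=14pt{
\ast&\ast\ar[l]\ar[r]&\ast\\
\ast\ar[u]\ar[d]&X\ar[l]\ar[r]^u\ar[u]\ar@{=}[d]&Y\ar[u]\ar[d]^v\\
\ast&X\ar[l]\ar[r]^{vu}&Z.}}
\]
On the cylinders of the columns it induces $\R\ast\to c(1_\ast)$,
$\R\ast\to c(1_X)$ and the identity of $c(v)$. The first two are maps between
acyclic objects. So the map is an equivalence on $\mathrm{Col}$, and therefore on
$\mathrm{Row}$, by \ref{fubini}. The top row has the acyclic cylinder $c(1_\ast)$.
Replacing this by $\ast$ turns the map on $\mathrm{Row}$ into
$c(j,j):c(\R v)\to c(\alpha)$. Hence $c(j,j)\in\E$, and $\tau$ is invertible.

\medskip\noindent\emph{Step 2: $\tau\beta=\iota_\alpha$.} Both sides are maps
$c(vu)\to c(\alpha)$ that are natural in $(u,v)$. The morphism of pairs
$(1_X,u,1_Z):(1_X,vu)\to(u,v)$ induces the identity on their source $c(vu)$. So it
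is enough to treat pairs of the form $(1_X,f)$.

For such a pair $\beta=1$. Write $f':c(1_X)\to c(f)$ for $\alpha$, and $\tau_f$
for $\tau$. The source of $f'$ is acyclic, so $\iota_{f'}$ is invertible by
\ref{ends}(ii). We must show that
\[
\varepsilon_f=\iota_{f'}^{-1}\tau_f:c(f)\longrightarrow c(f)
\]
is the identity. This endomorphism is defined for every morphism $f$ of $\D$, and
it is natural with respect to squares. By \eqref{taueq} it satisfies
$\varepsilon_f\iota_f=\iota_f$. Apply this equation to $f'$ in place of $f$. As
$\iota_{f'}$ is invertible, we get $\varepsilon_{f'}=1$. Naturality along the
squares $f\leftarrow\R f\to f'$ of \eqref{tau} now gives
\[
\tau_f\,\varepsilon_f=\varepsilon_{f'}\,\tau_f=\tau_f .
\]
By Step 1, $\varepsilon_f=1$.
\end{proof}

\begin{prop}[TR4]\label{TR4}
Let $X\xrightarrow{u}Y\xrightarrow{v}Z$ be morphisms of $\Ho$, and let
$(u,u',u'')$, $(v,v',v'')$ and $(vu,w',w'')$ be distinguished triangles. Then
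there is a distinguished triangle $(\alpha,\beta,u'[1]\,v'')$ such that
\[
\alpha u'=w'v,\qquad w''\alpha=u'',\qquad\beta w'=v',\qquad v''\beta=u[1]\,w''.
\]
\end{prop}

\begin{proof}
The statement is invariant under isomorphism of the data. As in \ref{TR1}, we may
suppose that $u$ lies in $\D$. If $v=[b,w]$, then
$(\lambda_X,\lambda_Y,\lambda_Zw^{-1})$ is an isomorphism from the pair $(\R u,b)$
to $(u,v)$. So we may suppose that both $u$ and $v$ lie in $\D$. By \ref{TR3},
applied to identities, we may also suppose that the three triangles are the
standard ones. Take $\alpha$ and $\beta$ from \ref{pasting}. The four equations
are (\ref{functorial}) for the squares $(1_X,v):u\to vu$ and $(u,1_Z):vu\to v$.
\end{proof}

Suppose now that the descent category is additive, so that $\ast=0$. Then $c$ is
an additive functor on the category of morphisms and squares of $\D$. By
\ref{additive}, the category $\Ho$ and its shift are additive.

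\begin{prop}[TR2]\label{TR2}
Let $\D$ be additive. If a triangle $(u,u',u'')$ is distinguished, so is its
rotation $(u',u'',-u[1])$. The converse holds if the shift of $\Ho$ is fully
faithful.
\end{prop}

\begin{proof}
We may suppose that the triangle is $\T(u)$, with $u:X\to Y$ in $\D$. Factor $u$
as
\[
X\xrightarrow{\ a\ }X\oplus Y\xrightarrow{\ v\ }Y,\qquad
a=\mathrm{in}_1,\quad v=u\,\mathrm{pr}_1+\mathrm{pr}_2 .
\]
By \ref{pasting}, the triangle
\begin{equation}\label{rot}
c(a)\xrightarrow{\alpha}c(u)\xrightarrow{\beta}c(v)
\xrightarrow{\iota_a[1]\,p_v}c(a)[1]
\end{equation}
is distinguished. Let $k=\mathrm{in}_1-\mathrm{in}_2u:X\to X\oplus Y$, so that
$vk=0$. The squares
\[
(0,\mathrm{in}_2):(0\to Y)\longrightarrow a,\qquad(k,0):(X\to0)\longrightarrow v
\]
are inclusions of direct summands, with complements $1_X$ and $1_Y$ respectively.
Cones of identities are acyclic, so both squares induce equivalences on cones.
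Moreover $\iota_{0\to Y}$ is invertible by (\ref{formal})(b). We obtain
isomorphisms of $\Ho$
\[
\phi=\iota_a\,\mathrm{in}_2:Y\to c(a),\qquad\psi=c(k,0):X[1]\to c(v),
\]
with $\psi^{-1}=c(\mathrm{pr}_1,0)$ because $\mathrm{pr}_1k=1$. By \ref{square} we
have $\iota_aa=0$. Therefore
\begin{gather*}
\alpha\phi=\iota_u\,v\,\mathrm{in}_2=\iota_u,\qquad
\psi^{-1}\beta=c(1_X,0)=p_u,\\
\iota_a[1]\,p_v\,\psi=(\iota_ak)[1]=\phi[1]\circ(-u[1]).
\end{gather*}
So $(\phi,1,\psi)$ is an isomorphism from $(\iota_u,p_u,-u[1])$ to \eqref{rot}.

For the converse, suppose that the rotation of $(u,u',u'')$ is distinguished, and
choose a distinguished triangle $(u,w',w'')$. By the first part, both
$(-u[1],-u'[1],-u''[1])$ and $(-u[1],-w'[1],-w''[1])$ are distinguished. By
\ref{TR3} there is an isomorphism $(1,1,h)$ between them. If the shift is fully
faithful, then $h=h'[1]$ for an isomorphism $h'$, and $(1,1,h')$ is an isomorphism
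from $(u,u',u'')$ to $(u,w',w'')$.
\end{proof}

A \emph{suspended} category \cite{KV} is an additive category with an additive
shift and a class of triangles that contains all triangles
$0\to X\xrightarrow{1}X\to0$ and satisfies TR1, TR3, TR4 and the direct half of
TR2. A \emph{functor of additive descent categories} \cite[2.5.1, 3.3.1]{R1} is, in
particular, an additive functor $F:\D\to\D'$ that preserves equivalences and comes
with isomorphisms $\Theta_A:F\s A\to\s'FA$ of $\Ho'$. These are natural in
$A\in\Delta^\circ\D$ and satisfy $\lambda'_{FX}\Theta_{X\times\Delta}=F\lambda_X$.
We can now collect the results.

\begin{thm}\label{main}
The distinguished triangles of a simplicial descent category $\D$ satisfy
\textup{TR1}, \textup{TR3} and \textup{TR4}.

If $\D$ is additive, then $\Ho$ is suspended. If in addition its shift is fully
faithful, then all of \textup{TR1--TR4} hold. In particular, $\Ho$ is triangulated
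when the shift is an equivalence of categories.

A functor of additive descent categories induces an additive functor of homotopy
categories that commutes with the shifts, up to natural isomorphism, and preserves
distinguished triangles.
\end{thm}

\begin{proof}
In the additive case, $0\to X\xrightarrow{1}X\to0$ is isomorphic to $\T(0\to X)$.
So only the claim about a functor $F$ remains, and the induced functor is additive
by \ref{additive}.

Since $F$ preserves finite sums, $F\,\Cyl(S)\cong\Cyl(FS)$, naturally and
compatibly with the ends. Hence $\Theta$ gives isomorphisms
$\theta_f:Fc(f)\to c(Ff)$ that are natural with respect to squares. In particular
we get $\theta_{t_X}:F(X[1])\to(FX)[1]$, which is natural on $\Ho$ by (\ref{loc}),
and $\theta_{t_X}\circ Fp_f=p_{Ff}\circ\theta_f$. The naturality of $\Theta$ gives
$\theta_f\circ Fj=j\circ\Theta_{Y\times\Delta}$. Its compatibility with $\lambda$
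turns this into $\theta_f\circ F\iota_f=\iota_{Ff}$. So $(1,1,\theta_f)$ is an
isomorphism from the image of $\T(f)$ to $\T(Ff)$.
\end{proof}

Passing to opposite categories gives the corresponding statements for
cosimplicial descent categories.

\end{document}
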